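\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sign-Preserving Property and Simple Connectedness]{Only Simply Connected Clamped Plates Have the Sign-Preserving Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounded domain which is not simply connected, the Green function of the biharmonic operator with homogeneous Dirichlet boundary conditions is shown to change sign, wherever its pole is placed. No regularity of the boundary is required in dimensions two and three, and regularity in the sense of Wiener suffices in higher dimensions. The proof combines a gradient estimate for non-negative Green functions with a one-parameter family of obstacle problems. Applications to concentrated loads and to a contact problem are given.
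\end{abstract}

\maketitle

\section{Introduction}

The solution to the Poisson equation with homogeneous Dirichlet boundary conditions inherits the sign of its right-hand side, whatever the shape of the domain. Much of the theory of second-order equations is built on this fact, and it is an old question how much of it survives for the clamped plate equation
\begin{equation}
\Delta^2 U = f \;\text{ in }\; \Omega\ , \qquad U=\partial_n U = 0 \;\text{ on }\; \partial\Omega\ , \label{i1}
\end{equation}
in a bounded domain $\Omega\subset\RR^d$, $d\ge 2$. Let us say that $\Omega$ has the \textsl{sign-preserving property} if $f\ge 0$ implies $U\ge 0$, that is, if the Green function of \eqref{i1} is non-negative. Balls have this property by Boggio's formula \cite{Bo05}, and Boggio and Hadamard expected the same for convex domains. This was disproved by the infinite strip \cite{Du49}, by eccentric ellipses \cite{Ga51}, and by domains with right angles \cite{CD80}. In the other direction, the property holds in small smooth perturbations of a ball \cite{GR10, GS96} and in some non-convex lima\c{c}ons \cite{DS05}. Convexity is thus neither sufficient nor necessary. The history of the problem is told in \cite{GGS10}.

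The role of the topology of $\Omega$ has been examined through examples. Hadamard already knew that annuli with a small hole fail to preserve sign, see \cite{GGS10}. Nakai and Sario \cite{NS77} treated the punctured disk, and Engli\v{s} and Peetre \cite{EP96} showed, by computing the Green function, that every planar circular annulus fails. Yet a hole is not an obstruction for all loads, nor for all fourth-order operators. Lauren\c{c}ot and Walker \cite[Corollary~4.1]{LW15} proved that an annulus does preserve the sign of radially symmetric loads, for a whole class of operators including
\begin{equation}
\Delta^2 - T\Delta\ , \qquad T\ge 0\ . \label{i2}
\end{equation}
Moreover, in a smooth domain of arbitrary topology, a given bounded positive load produces a positive deflection once the tension $T$ is large enough \cite{ES22}. The counterexamples above rely on an explicit formula, on a corner, or on a degenerating parameter, and they leave open whether some suitably shaped plate with a hole has the sign-preserving property.

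\medskip

We show that there is no such plate, and that the obstruction is present in every dimension. Throughout the paper we assume that
\begin{equation}
\begin{minipage}{0.84\textwidth}
$\Omega$ is a bounded, open, and connected subset of $\RR^d$, $d\ge 2$, and, if $d\ge 4$, each point of $\partial\Omega$ is regular for the Dirichlet problem for the Laplacian.
\end{minipage}\label{H}
\end{equation}
Bounded Lipschitz domains satisfy \eqref{H}. Let $\Gamma$ be the fundamental solution of $\Delta^2$, given by
$$
\Gamma(x)=\frac{|x|^2\log|x|}{8\pi} \;\text{ if } d=2\ , \qquad \Gamma(x)=-\frac{\log|x|}{8\pi^2} \;\text{ if } d=4\ ,
$$
and $\Gamma(x)=c_d|x|^{4-d}$ otherwise, where $c_d>0$ for $d\ge 5$. For $y\in\Omega$, the Green function $G(\cdot,y)$ is the unique solution to $\Delta^2 G(\cdot,y)=\delta_y$ in $\Omega$ such that $G(\cdot,y)-\chi\,\Gamma(\cdot-y)\in H_0^2(\Omega)$, where $\chi\in C_0^\infty(\Omega)$ equals one near $y$. It is extended by zero outside $\Omega$. Our main result reads:

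\begin{theorem}\label{th1}
Assume \eqref{H}. If there is one point $y\in\Omega$ such that $G(\cdot,y)\ge 0$ in $\Omega\setminus\{y\}$, then $\Omega$ is simply connected.
\end{theorem}

In other words, if $\Omega$ is not simply connected, then not only does the sign-preserving property fail, but \emph{every} upward point load pushes some part of the plate down. This applies to any planar domain with holes, regardless of their number, size, and shape, slits and punctures included. It also applies to any solid torus, knotted or not.

\begin{remark}
Simple connectedness is not sufficient for the sign-preserving property, as ellipses show. Nor can the conclusion of Theorem~\ref{th1} be improved to contractibility in all dimensions: for $d\ge 5$, its assumption is met by spherical shells with a small cavity, see Proposition~\ref{shell}. We do not decide whether cavities are possible for $d=3$ or $d=4$.
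\end{remark}

The analytic core of the proof is the following self-improving property of non-negative Green functions, which is established in Section~\ref{sec2}.

\begin{theorem}\label{th2}
Assume \eqref{H} and let $y\in\Omega$ be such that $G(\cdot,y)\ge 0$ in $\Omega\setminus\{y\}$. Then the function
$$
x\longmapsto |x-y|^{-d/2}\sqrt{G(x,y)}
$$
is continuous and subharmonic in $\RR^d\setminus\{y\}$.
\end{theorem}

Theorem~\ref{th1} is proved in Section~\ref{sec3}, along the following lines. An inversion sends $y$ to infinity and turns $G(\cdot,y)$ into a function $u\ge 0$ in an exterior domain. Its Laplacian $\rho$ is a positive harmonic function, so that $u$ solves a \emph{second-order} obstacle problem with weight $\rho$. We embed $u$ in a family $(u_t)$ of solutions to this problem whose positivity sets shrink towards infinity. If $\Omega$ were not simply connected, then one of these sets would have to touch itself from two opposite sides. But each $u_t$ obeys the estimate $|\nabla u_t|^2\le 2\rho u_t$ in a strict form. This bounds the mean curvature of its free boundary and rules out such a contact.

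Several ingredients have antecedents. The gradient estimate is of the type introduced by Modica \cite{Mo85}, and related inequalities for entire solutions to semilinear biharmonic equations appear in \cite{FWX15, NNP18}. The family $(u_t)$ is a weak Hele-Shaw flow. A link between such flows and biharmonic Green functions was found by Hedenmalm, Jakobsson, and Shimorin \cite{HJS02, HS02}, who proved for certain negatively curved surfaces that the flow domains are simply connected and that their Green functions are positive. Here the implication is reversed: positivity is assumed, the Green function itself supplies the weight, and the dimension is arbitrary. Finally, deducing information on a fundamental group from a bound on mean curvature is in the spirit of Frankel \cite{Fr66}.

\medskip

Some consequences are discussed in Section~\ref{sec4}. One of them makes full use of the absence of regularity assumptions. It concerns a clamped plate of arbitrary shape which lies on a rigid floor and is lifted at one point.

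\begin{theorem}\label{th3}
Let $\Omega$ be any bounded domain in $\RR^d$, $d\in\{2,3\}$, and $y\in\Omega$. Let $U$ be the minimizer of
$$
\frac12\int_\Omega |\Delta U|^2\,\mathrm{d}x - U(y) \quad\text{ in }\quad \{U\in H_0^2(\Omega)\ :\ U\ge 0\}\ .
$$
Then the lifted region $\{U>0\}$ is connected and simply connected.
\end{theorem}

\section{A Gradient Estimate for Non-Negative Green Functions}\label{sec2}

In this section and the next we assume \eqref{H}, take $y=0$, and suppose that $G:=G(\cdot,0)$ is non-negative. We write $\BB_r(x)$ for the open ball with center $x$ and radius $r$, and $\BB_r:=\BB_r(0)$. With $x^*:=x/|x|^2$ we set
$$
D:=\{x\ne 0\ :\ x^*\in\Omega\}\ , \qquad K:=\RR^d\setminus D\ .
$$
The set $D$ is open and connected, $K$ is compact, and we may fix $0<r_0<R_0$ with $\BB_{2r_0}\subset K\subset \BB_{R_0}$. The Kelvin transform
$$
u(x):=|x|^{4-d}\,G(x^*) \;\text{ for } x\in D\ , \qquad u(x):=0 \;\text{ for } x\in K\ ,
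$$
is non-negative, is biharmonic in $D$ (see e.g. \cite{GGS10}), and satisfies
\begin{equation}
\zeta u\in H_0^2(D) \quad\text{ for all }\; \zeta\in C_0^\infty(\RR^d)\ . \label{a1}
\end{equation}
In particular, $\rho:=\Delta u$ is harmonic in $D$ and square integrable on bounded subsets of $D$. We begin with the behavior of $u$ at infinity.

\begin{lemma}\label{le1}
There is $a>0$ such that, as $|x|\to\infty$,
\begin{equation}
u(x)=\left\{
\begin{array}{lcl}
a|x|^{4-d}+O(|x|^{3-d}) & \text{ if } & d\in\{2,3\}\ ,\\
a\log|x|+O(1) & \text{ if } & d=4\ ,\\
c_d-a|x|^{4-d}+O(|x|^{3-d}) & \text{ if } & d\ge 5\ .
\end{array}\right. \label{a2}
\end{equation}
Moreover, $|\nabla u(x)|=O(|x|^{3-d})$, the function $|x|^{d-2}\rho(x)$ has a positive limit, and $|\nabla u|^2/(\rho u)$ tends to $1$ if $d=2$, to $1/2$ if $d=3$, and to $0$ if $d\ge 4$.
\end{lemma}

\begin{proof}
The function $h:=G-\Gamma$ is smooth near the origin, and
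$$
u(x)=|x|^{4-d}\,\Gamma(x^*)+|x|^{4-d}\,h(x^*)\ .
$$
The first term equals $-(\log|x|)/(8\pi)$ if $d=2$, $(\log|x|)/(8\pi^2)$ if $d=4$, and $c_d$ otherwise. In the second one, $h(x^*)-h(0)$ and its derivatives of order $k$ are $O(|x|^{-1-k})$. Since $\Delta|x|^{4-d}=2(4-d)|x|^{2-d}$, and $\Delta\log|x|=2|x|^{-2}$ for $d=4$, all assertions follow once we know that $h(0)>0$ for $d\le 3$ and $h(0)<0$ for $d\ge 5$.

If $d\le 3$, then $G\in H_0^2(\Omega)$ and $h(0)=G(0)=\|\Delta G\|_{L_2}^2>0$. Let $d\ge 5$. As $\Delta h$ is harmonic and square integrable in $\Omega$, the integrals of $\Delta h$ against $\Delta(\chi\Gamma)$ and against $\Delta(G-\chi\Gamma)$ both vanish. Since $-\Delta\Gamma$ is the Newtonian kernel and $h=-\Gamma$ near infinity, we obtain
$$
0<\int_{\RR^d}|\Delta h|^2\,\mathrm{d}x=-\int_{\RR^d}\Delta\Gamma\,\Delta h\,\mathrm{d}x=-h(0)\ . \qedhere
$$
\end{proof}

To cope with rough boundaries we use the following result, see \cite[Theorem~9.1.3]{AH96}. For an arbitrary open set $\mathcal{O}\subset\RR^d$ and $F\in H^2(\RR^d)$, these three statements are equivalent:
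\begin{itemize}
\item[(S1)] $F\in H_0^2(\mathcal{O})$;
\item[(S2)] on $\RR^d\setminus\mathcal{O}$, one has $F=0$ quasi-everywhere for the $H^2$-capacity and $\nabla F=0$ quasi-everywhere for the $H^1$-capacity;
\item[(S3)] there are $\eta_k\in C_0^\infty(\mathcal{O})$ with $0\le\eta_k\le 1$ and $\eta_kF\to F$ in $H^2(\RR^d)$.
\end{itemize}

\begin{lemma}\label{le2}
One has $\rho>0$ in $D$, and $u$ is continuous in $\RR^d$.
\end{lemma}

\begin{proof}
The function $\rho_-:=\max\{-\rho,0\}$ is subharmonic in $D$. By Lemma~\ref{le1} it vanishes outside some ball $\BB_R$, and thus belongs to $L_2(D)$. Let $\zeta\in C_0^\infty(\RR^d)$ be non-negative and equal to one in $\BB_{R+1}$, and let $(\eta_k)$ be given by (S3) for $F=\zeta u$ and $\mathcal{O}=D$. Each $\eta_k\zeta u$ is a non-negative test function in $D$, whence
$$
0\le\lim_{k\to\infty}\int_D\rho_-\,\Delta(\eta_k\zeta u)\,\mathrm{d}x=-\int_D\rho_-^2\,\mathrm{d}x\ .
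$$
Therefore $\rho\ge 0$, and $\rho>0$ by Lemma~\ref{le1} and the strong maximum principle.

For $d\le 3$, continuity follows from \eqref{a1} and the Sobolev embedding. Let $d\ge 4$, put $\mathcal{O}:=D\cap\BB_{R_0}$, and choose a smooth function $\phi$ which vanishes near $K$ and equals $u$ near $\partial\BB_{R_0}$. Then $u-\phi\in H_0^1(\mathcal{O})$. Since $u$ is subharmonic in $\mathcal{O}$, the weak maximum principle gives $0\le u\le H$, where $H$ is the harmonic function in $\mathcal{O}$ with $H-\phi\in H_0^1(\mathcal{O})$. Regularity of boundary points is a local property which is preserved by the inversion. By \eqref{H}, the function $H$ thus tends to zero at every point of $\partial K$, and so does $u$.
\end{proof}

The next computation is where the harmonicity of $\rho$ is exploited.

\begin{lemma}\label{le3}
Let $V\subset D$ be open and let $v\in C^\infty(V)$ be positive with $\Delta v=\rho$. Then $w:=|\nabla v|-\sqrt{2\rho v}$ satisfies
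\begin{equation}
\Delta w\ge\frac{\rho}{v}\,w \quad\text{ in the sense of distributions in } V\ . \label{a3}
\end{equation}
\end{lemma}

\begin{proof}
Set $q:=\sqrt{2\rho v}$ and $\theta:=|\nabla v|/q$. Let $e:=\nabla v/|\nabla v|$ where $\nabla v\ne 0$, and $e:=0$ elsewhere. Letting $\varepsilon\to 0$ in
$$
\Delta\sqrt{|\nabla v|^2+\varepsilon}\ge\frac{\nabla v\cdot\nabla\rho}{\sqrt{|\nabla v|^2+\varepsilon}}
$$
gives $\Delta|\nabla v|\ge e\cdot\nabla\rho$. Next, since $\Delta\rho=0$ and $\Delta v=\rho$,
\begin{align*}
\Delta q&=q\left(\frac{\rho}{2v}-\frac{|\nabla v|^2}{4v^2}+\frac{\nabla v\cdot\nabla\rho}{2\rho v}-\frac{|\nabla\rho|^2}{4\rho^2}\right)\\
&=(1-\theta^2)\frac{\rho^2}{q}+\theta\,e\cdot\nabla\rho-\frac{q|\nabla\rho|^2}{4\rho^2}\ .
\end{align*}
Subtracting and using Young's inequality, we find
\begin{align*}
\Delta w&\ge(\theta^2-1)\frac{\rho^2}{q}-(\theta-1)\,e\cdot\nabla\rho+\frac{q|\nabla\rho|^2}{4\rho^2}\\
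&\ge\left[\theta^2-1-(\theta-1)^2\right]\frac{\rho^2}{q}=2(\theta-1)\frac{\rho^2}{q}\ .
\end{align*}
As $w=(\theta-1)q$ and $q^2=2\rho v$, the right-hand side equals $\rho w/v$.
\end{proof}

Observe that $v$ itself satisfies \eqref{a3} with equality. This yields a gradient estimate with a remainder term, which will be essential in Section~\ref{sec3}.

\begin{proposition}\label{pr1}
Let $v\in C^{1,1}_{loc}(D)$ be non-negative with $\Delta v=\rho$ in $\{v>0\}$ and $\zeta v\in H_0^2(D)$ for all $\zeta\in C_0^\infty(\RR^d)$. Assume that $v>0$ near infinity and
\begin{equation}
\limsup_{|x|\to\infty}\frac{|\nabla v|^2}{\rho v}<2\ . \label{a4}
\end{equation}
Then, for each $R>0$, there is $c>0$ such that
\begin{equation}
|\nabla v|\le\sqrt{2\rho v}-c\,v \quad\text{ in }\; D\cap\BB_R\ . \label{a5}
\end{equation}
\end{proposition}

\begin{proof}
The function $w:=|\nabla v|-\sqrt{2\rho v}$ is continuous in $D$, and it vanishes where $v$ does. By \eqref{a4} we may increase $R\ge R_0$ and choose $c>0$ so that $w+cv\le 0$ for $R\le|x|\le R+1$. Put
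$$
\mathcal{O}:=D\cap\BB_{R+1}\ , \qquad z:=\max\{w+cv,0\}\ .
$$
The open set $\{z>0\}$ is contained in $\{v>0\}$, and there $\Delta z\ge\rho z/v\ge 0$ by Lemma~\ref{le3}. Being continuous and non-negative, $z$ is therefore subharmonic in $\mathcal{O}$. If $\zeta\in C_0^\infty(\BB_{R+1})$ is non-negative and equals one in $\BB_R$, then
$$
z\le F:=|\nabla(\zeta v)|+c\,\zeta v \;\text{ in }\; \mathcal{O}\ ,
$$
and $F$ is a locally Lipschitz continuous element of $H_0^1(\mathcal{O})$.

Exhaust $\mathcal{O}$ by an increasing sequence of smooth open sets $\mathcal{O}_k\Subset\mathcal{O}$. Let $F_k$ be the projection of $F$ onto $H_0^1(\mathcal{O}_k)$ for the Dirichlet inner product. Then $F-F_k$ is harmonic in $\mathcal{O}_k$ and equals $F$ on $\partial\mathcal{O}_k$, so that $z\le F-F_k$ in $\mathcal{O}_k$. Since $F_k\to F$ in $H_0^1(\mathcal{O})$, we conclude that $z\equiv 0$.
\end{proof}

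\begin{proof}[Proof of Theorem~\ref{th2}]
By \eqref{a1} and Lemma~\ref{le1}, Proposition~\ref{pr1} applies to $u$. Hence
$$
\Delta\sqrt{u}=\frac{2\rho u-|\nabla u|^2}{4u^{3/2}}\ge 0 \quad\text{ in }\; \{u>0\}\ .
$$
Since $\sqrt u$ is non-negative and continuous by Lemma~\ref{le2}, it follows that
\begin{equation}
\sqrt{u} \;\text{ is subharmonic in }\; \RR^d\ . \label{a6}
\end{equation}
Its Kelvin transform $|x|^{2-d}\sqrt{u(x^*)}=|x|^{-d/2}\sqrt{G(x)}$ is then continuous and subharmonic in $\RR^d\setminus\{0\}$.
\end{proof}

\section{Sign-Preserving Property and Simple Connectedness}\label{sec3}

We now prove Theorem~\ref{th1}, keeping the assumptions and notation of Section~\ref{sec2}. For $R>0$, define $\ell_R:=0$ in $\bar{\BB}_R$ and, for $|x|>R$,
$$
\ell_R(x):=\log\frac{|x|}{R} \;\text{ if } d=2\ , \qquad \ell_R(x):=1-\left(\frac{R}{|x|}\right)^{d-2} \;\text{ if } d\ge 3\ .
$$
These functions are subharmonic in $\RR^d$. We write $\ell:=\ell_{r_0}$ and note that $\ell$ is harmonic outside $\bar{\BB}_{r_0}$, in particular in $D$, and that $\ell_R\le\ell$ for $R\ge r_0$. By \eqref{a2}, the limit $t_*$ of $u/\ell$ at infinity is $\infty$ for $d\le 4$ and $c_d$ for $d\ge 5$.

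For $t\in[0,t_*)$, let $\mathcal{S}_t$ be the set of subharmonic functions $s$ in $\RR^d$ with $s\le\min\{u,t\ell\}$, and let $s_t$ be its pointwise supremum. As $\min\{u,t\ell\}$ is continuous, the upper semicontinuous regularization of $s_t$ belongs to $\mathcal{S}_t$, so that $s_t\in\mathcal{S}_t$. Also, $s_t\ge 0$ because $0\in\mathcal{S}_t$. We set
$$
u_t:=u-s_t\ , \qquad D_t:=\{u_t>0\}\ .
$$
Then $0\le u_t\le u=u_0$, and $D_t$ is an open subset of $D$.

\begin{lemma}\label{le4}
Let $t\in[0,t_*)$.
\begin{itemize}
\item[(a)] One has $u_t\in C(\RR^d)\cap C^{1,1}_{loc}(D)$ and $\Delta u_t=\rho\,\mathbf{1}_{D_t}$ a.e. in $D$.
\item[(b)] The set $D_t$ is connected and contains the exterior of a ball, and $v=u_t$ satisfies \eqref{a4}.
\item[(c)] If $0\le t'<t$, then $0\le u_{t'}-u_t\le(t-t')\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each point of $D_t$ is the center of a ball $B\Subset D$ with $\sup_{\bar B}s_t<\inf_{\bar B}u$. The Poisson modification of $s_t$ in $B$ stays below $u$, and it stays below $t\ell$ since $\ell$ is harmonic in $D$. It therefore coincides with $s_t$. Thus $s_t$ is subharmonic, lies below the function $u\in C^\infty(D)$, and is harmonic where $s_t<u$. This is the classical obstacle problem in $D$, whose solutions are locally $C^{1,1}$, see \cite{Ca98, Fr82}. The equation follows because $D^2u_t=0$ a.e. in $D\setminus D_t$. Continuity at points of $K$ is a consequence of $0\le u_t\le u$.

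(b) Since $t<t_*$, we have $s_t\le t\ell<u$ near infinity. There $s_t$ is harmonic with $0\le s_t\le t\ell$. Hence $|\nabla s_t|=O(|x|^{-1}\log|x|)$ if $d=2$ and $|\nabla s_t|=O(|x|^{1-d})$ if $d\ge 3$. Moreover, $u_t/u\to 1$ if $d\le 4$, while $\liminf u_t\ge c_d-t>0$ if $d\ge 5$. So $|\nabla u_t|^2/(\rho u_t)$ has the limit given in Lemma~\ref{le1} for $u$. Finally, $u_t$ is subharmonic in $D_t$ and vanishes on $\partial D_t$, so that $D_t$ has no bounded component.

(c) We have $\mathcal{S}_{t'}\subset\mathcal{S}_t$ and $(t'/t)s_t\in\mathcal{S}_{t'}$. Hence $0\le s_t-s_{t'}\le(1-t'/t)s_t\le(t-t')\ell$.
\end{proof}

Thanks to \eqref{a6}, the sets $D_t$ detach at once from the possibly rough set $K$.

\begin{lemma}\label{le5}
For each $t\in(0,t_*)$, the function $u_t$ vanishes in a neighborhood of $K$. Furthermore, there is $t_1\in(0,t_*)$ such that $u_{t_1}=0$ in $\bar{\BB}_{R_0}$.
\end{lemma}

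\begin{proof}
For $\delta>0$, let $\beta_\delta:=u$ where $u\le\delta^2$, and $\beta_\delta:=2\delta\sqrt u-\delta^2$ elsewhere. This is a convex and non-decreasing function of $\sqrt u$. It is thus subharmonic in $\RR^d$ by \eqref{a6}, and
$$
0\le\beta_\delta\le\min\{u,2\delta\sqrt u\}\ .
$$
Suppose that $t\in(0,t_*)$, $R\ge R_0$, and $\delta>0$ are such that
\begin{equation}
t\ell_R\le u \;\text{ in }\; \RR^d \qquad\text{and}\qquad 2\delta\sqrt u<t\ell_R \;\text{ on }\; \partial\BB_{2R}\ . \label{b1}
\end{equation}
The function $s$ equal to $\max\{\beta_\delta,t\ell_R\}$ in $\BB_{2R}$ and to $t\ell_R$ elsewhere is then subharmonic in $\RR^d$, and $s\le u$. The inequality $s\le t\ell$ holds in $\bar{\BB}_{r_0}$ and outside $\BB_{2R}$, hence everywhere by the maximum principle. Thus $s\in\mathcal{S}_t$, and so \eqref{b1} implies
\begin{equation}
u_t=0 \;\text{ in }\; \BB_{2R}\cap\{u\le\delta^2\}\ . \label{b2}
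\end{equation}

Fix $R\ge R_0$ such that $u/\ell$ is bounded from below by a positive constant outside $\BB_R$. For all small $t>0$ the first condition in \eqref{b1} is satisfied, and the second one holds for $\delta$ small depending on $t$. Since $u$ is continuous and vanishes on $K$, the first assertion follows from \eqref{b2} for small $t$, and from Lemma~\ref{le4}~(c) for all $t$.

For the second assertion, define $\delta>0$ by $\delta^2:=\max_{\bar{\BB}_{R_0}}u$. If $d\le 4$, put $m(R):=\max_{\partial\BB_{2R}}u$. By \eqref{a2}, $m(R)\to\infty$ as $R\to\infty$, and there is $b>0$ such that $b\,m(R)\ell_R\le u$ for all large $R$. The value of $\ell_R$ on $\partial\BB_{2R}$ does not depend on $R$. Therefore \eqref{b1} holds with $t=t_1:=b\,m(R)$ for $R$ large, and \eqref{b2} gives the claim. If $d\ge 5$, then $u<c_d$ in $\RR^d$ by \eqref{a2} and the strong maximum principle, whence
$$
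\beta_\delta\le t_1:=c_d-(\sqrt{c_d}-\delta)^2\in(0,c_d)\ .
$$
The maximum principle outside $\bar{\BB}_{r_0}$ improves this to $\beta_\delta\le t_1\ell$. Thus $\beta_\delta\in\mathcal{S}_{t_1}$, and $u_{t_1}=0$ where $u\le\delta^2$.
\end{proof}

By \eqref{a1}, Lemma~\ref{le4}, and Lemma~\ref{le5}, Proposition~\ref{pr1} applies to $v=u_t$ for every $t\in[0,t_*)$. Before using this, we recall the usual non-degeneracy estimate in a form which applies to parts of $D_t$.

\begin{lemma}\label{le6}
Let $t\in[0,t_*)$, let $B\Subset D$ be a ball, and let $A$ be a union of connected components of $D_t\cap B$. Then $v:=u_t\mathbf{1}_A$ belongs to $C^{1,1}(B)$ and solves $\Delta v=\rho\,\mathbf{1}_A$. If $x\in\bar A$ and $\BB_{2r}(x)\subset B$, then
\begin{equation}
\max_{\bar{\BB}_r(x)}v\ge\frac{r^2}{2d}\,\inf_B\rho\ , \label{b3}
\end{equation}
and $A\cap\BB_{2r}(x)$ contains a ball of radius $\kappa r$, where $\kappa>0$ depends only on $t$ and $B$.
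\end{lemma}

\begin{proof}
Let $M$ be a Lipschitz constant of $\nabla u_t$ in $B$ and $\rho_1:=\inf_B\rho>0$. Since $u_t$ and $\nabla u_t$ vanish on $\partial A\cap B$, the field $\nabla v$ is $M$-Lipschitz continuous in $B$, and the equation follows. If $x\in A$, then $v-\rho_1|\cdot-x|^2/(2d)$ is subharmonic in $A\cap\BB_r(x)$, positive at $x$, and non-positive on $\partial A\cap B$. It is thus positive somewhere on $\partial\BB_r(x)$. This proves \eqref{b3} for $x\in A$, and for $x\in\bar A$ by continuity.

Let $z$ realize the maximum in \eqref{b3}. Any $z'\in B\setminus A$ satisfies $v(z)\le M|z-z'|^2/2$. Hence $\BB_{\kappa r}(z)\subset A$ for $\kappa:=\min\{1,\sqrt{\rho_1/(dM)}\}$.
\end{proof}

We also need the following theorem of Caffarelli \cite{Ca77} and Kinderlehrer and Nirenberg \cite{KN77}, see also \cite[Chapter~2]{Fr82}. Let $\rho$ be smooth and positive in a ball $B$, and let $v\in C^{1,1}(B)$ be non-negative with $\Delta v=\rho\,\mathbf{1}_{\{v>0\}}$. If $\{v=0\}$ has positive lower Lebesgue density at a point $x_0\in B\cap\partial\{v>0\}$, then, near $x_0$, the set $\{v>0\}$ is the region on one side of a $C^\infty$ hypersurface, and $v$ is $C^\infty$ up to this hypersurface.

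The next lemma is the key step. It says that $D_t$ never touches itself.

\begin{lemma}\label{le7}
Let $t\in[0,t_*)$ and let $B\Subset D$ be a ball. If $D_t\cap B$ is the disjoint union of two open sets $A_+$ and $A_-$, then $\bar A_+\cap\bar A_-\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Assume for contradiction that $x_0\in\bar A_+\cap\bar A_-\cap B$. Then $x_0$ is a free boundary point of both functions $v_\pm:=u_t\mathbf{1}_{A_\pm}$. By Lemma~\ref{le6}, each of the sets $A_\pm$ has positive lower density at $x_0$. As $A_\mp\subset\{v_\pm=0\}$, the regularity theorem just quoted applies to $v_+$ and to $v_-$. The two sets $A_\pm$ are thus smooth near $x_0$, and their inner normals at $x_0$ are opposite because they are disjoint. In suitable Euclidean coordinates $(x',x_d)$ centered at $x_0$, they are given near the origin by
$$
A_\pm=\{\pm x_d>\varphi_\pm(x')\}\ , \qquad \varphi_\pm(0)=0\ , \quad \nabla'\varphi_\pm(0)=0\ ,
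$$
with smooth functions $\varphi_\pm$. Disjointness means $\varphi_++\varphi_-\ge 0$, so that
\begin{equation}
k_++k_-\ge 0\ , \qquad k_\pm:=\Delta'\varphi_\pm(0)\ . \label{b4}
\end{equation}

Since $v_+$ and its gradient vanish on $\partial A_+$, we have $v_+=(x_d-\varphi_+(x'))^2\,\psi(x)$ in $A_+$ with $\psi$ smooth up to the boundary. Write $\rho_0:=\rho(0)$, $\rho_d:=\partial_d\rho(0)$, and $\psi_d:=\partial_d\psi(0)$. At the point $(0,s)$ with $s>0$ small,
$$
\Delta v_+=2\psi(0)+\big(6\psi_d-2\psi(0)k_+\big)s+O(s^2)\ .
$$
Comparison with $\rho=\rho_0+\rho_ds+O(s^2)$ gives
\begin{equation}
2\psi(0)=\rho_0\ , \qquad 6\psi_d=\rho_d+\rho_0k_+\ . \label{b5}
\end{equation}
At the same point we therefore have $v_+=\rho_0s^2/2+\psi_ds^3+O(s^4)$ and
\begin{align*}
|\nabla v_+|\ge\partial_dv_+&=\rho_0s+3\psi_ds^2+O(s^3)\ ,\\
\sqrt{2\rho v_+}&=\rho_0s+\left(\frac{\rho_d}{2}+\psi_d\right)s^2+O(s^3)\ .
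\end{align*}
By Proposition~\ref{pr1}, the function $u_t$ satisfies \eqref{a5} in $B$ for some $c>0$. The terms of order $s^2$ in \eqref{a5} yield $4\psi_d\le\rho_d-c\rho_0$, which by \eqref{b5} is the same as
$$
2k_+\le\frac{\rho_d}{\rho_0}-3c\ .
$$
The same argument for $v_-$, with $x_d$ replaced by $-x_d$, gives $2k_-\le-\rho_d/\rho_0-3c$. Adding the two inequalities we obtain $k_++k_-\le-3c<0$, which contradicts \eqref{b4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Consider $\widehat D:=D\cup\{\infty\}$ and $\widehat D_t:=D_t\cup\{\infty\}$ as subsets of the sphere $\RR^d\cup\{\infty\}$. The inversion is a homeomorphism from $\widehat D$ onto $\Omega$, and the sets $\widehat D_t$ are open and connected by Lemma~\ref{le4}~(b). Let $p:X\to\widehat D$ be the universal covering and fix $\xi\in p^{-1}(\infty)$. By a section we always mean a continuous section of $p$. Recall that two sections over a connected set coincide as soon as they agree at one point. It suffices to find a section over $\widehat D$, since $p$ is then a homeomorphism.

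Let $\mathcal{T}$ be the set of $t\in[0,t_*)$ for which there is a section over $\widehat D_t$ mapping $\infty$ to $\xi$. By Lemma~\ref{le5}, the set $\widehat D_{t_1}$ is contained in $\{|x|>R_0\}\cup\{\infty\}$, which is a simply connected subset of $\widehat D$. Hence $t_1\in\mathcal{T}$. Put $\tau:=\inf\mathcal{T}$. According to Lemma~\ref{le4}~(c), the sets $\widehat D_t$ decrease with $t$, and $\widehat D_\tau=\bigcup_{t>\tau}\widehat D_t$. The sections for $t>\tau$ are compatible, and so they define a section $\sigma$ over $\widehat D_\tau$ with $\sigma(\infty)=\xi$.

We first extend $\sigma$ across a given point $x_0\in D\cap\partial D_\tau$. Choose $r>0$ such that $B:=\BB_{3r}(x_0)\Subset D$, let $(\sigma_j)_{j\in J}$ be the sections over $B$, and set
$$
A_j:=\{x\in D_\tau\cap B\ :\ \sigma(x)=\sigma_j(x)\}\ , \qquad j\in J\ .
$$
These sets are open and form a partition of $D_\tau\cap B$. By Lemma~\ref{le6}, each $A_j$ which meets $\BB_r(x_0)$ contains a ball of radius $\kappa r$, so that only finitely many of them do. Consequently, $x_0\in\bar A_j$ for some $j$. Lemma~\ref{le7}, applied with $A_+=A_j$ and $A_-=\bigcup_{i\ne j}A_i$, shows that $x_0\notin\bar A_-$. Thus $\sigma=\sigma_j$ at all points of $D_\tau$ close to $x_0$.

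We have obtained, for each $x\in D\cap\partial D_\tau$, a radius $r_x>0$ and a section $\sigma_x$ over $\BB_{3r_x}(x)\subset D$ which agrees with $\sigma$ on $D_\tau\cap\BB_{3r_x}(x)$. Suppose that $\BB_{r_x}(x)$ and $\BB_{r_z}(z)$ intersect, with $r_z\le r_x$. Then $\BB_{r_z}(z)$ is contained in $\BB_{3r_x}(x)$ and meets $D_\tau$, so that $\sigma_x=\sigma_z$ in $\BB_{r_z}(z)$. It follows that $\sigma$ extends to a section over the open set
$$
N:=\widehat D_\tau\cup\bigcup_{x\in D\cap\partial D_\tau}\BB_{r_x}(x)\ ,
$$
which contains $D\cap\bar D_\tau$.

Assume now for contradiction that $\tau>0$. By Lemma~\ref{le5} we have $\bar D_\tau\subset\bar D_{\tau/2}\subset D$. Hence $L:=\bar D_{\tau/2}\setminus N$ is a compact subset of $D\setminus\bar D_\tau$. Choose $r>0$ such that $L':=L+\bar{\BB}_{2r}$ is still contained in $D\setminus\bar D_\tau$. If $t\in(\tau/2,\tau)$ and $D_t$ meets $L$, then \eqref{b3} and Lemma~\ref{le4}~(c) give
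$$
\frac{r^2}{2d}\,\min_{L'}\rho\le\max_{L'}u_t=\max_{L'}(u_t-u_\tau)\le(\tau-t)\max_{L'}\ell\ .
$$
This is impossible for $t$ close to $\tau$. For such $t$ we thus have $\widehat D_t\subset N$ and $t\in\mathcal{T}$, contradicting the definition of $\tau$.

Therefore $\tau=0$. Since $\Delta u>0$ in $D$, the set $D_0=\{u>0\}$ is dense in $D$, whence $N=\widehat D$. We have found a section over $\widehat D$, and $\Omega$ is simply connected.
\end{proof}

\section{Applications}\label{sec4}

In Subsection~\ref{sub41} we pass from point loads to ordinary right-hand sides. Theorem~\ref{th3} is proved in Subsection~\ref{sub42}, and Subsection~\ref{sub43} shows that Theorem~\ref{th1} does not extend to all homotopy groups.

\subsection{Concentrated Loads and Plates under Tension}\label{sub41}

Whereas an annulus preserves the sign of all radially symmetric loads \cite{LW15}, a domain which is not simply connected does not preserve the sign of any sufficiently concentrated load.

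\begin{corollary}\label{co1}
Assume \eqref{H} and that $\Omega$ is not simply connected. Then each $y\in\Omega$ is the center of a ball $B\subset\Omega$ with the following property. If $f\in L_2(\Omega)$ is non-negative, vanishes outside $B$, and $f\not\equiv 0$, then the solution $U_T\in H_0^2(\Omega)$ to
$$
\Delta^2U_T-T\Delta U_T=f \;\text{ in }\; \Omega
$$
changes sign for $T=0$ and for all sufficiently small $T>0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th1} there is $x\in\Omega\setminus\{y\}$ with $G(x,y)<0$. Since $G$ is continuous off the diagonal, it is negative on $B'\times B$ for some disjoint balls $B'$ and $B$ centered at $x$ and $y$. Hence $U_0<0$ in $B'$. As $U_T\to U_0$ in $H_0^2(\Omega)$ for $T\to 0$, the integral of $U_T$ over $B'$ is negative for small $T$. On the other hand, $\int_\Omega fU_T\,\mathrm{d}x\ge\|\Delta U_T\|_{L_2}^2>0$, so that $U_T$ also takes positive values.
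\end{proof}

In particular, the operator \eqref{i2} cannot preserve sign in such a domain unless the tension exceeds a positive threshold.

\subsection{A Plate Lying on a Rigid Floor}\label{sub42}

Obstacle problems for the biharmonic operator, including the connectedness of the non-coincidence set, were studied by Caffarelli and Friedman \cite{CF79}. Since nothing is known a priori about the boundary of this set, it matters here that Theorem~\ref{th1} holds for arbitrary domains when $d\le 3$.

\begin{proof}[Proof of Theorem~\ref{th3}]
The minimizer $U$, extended by zero, is continuous. It does not vanish identically, because the functional takes negative values. Comparing $U$ with its positive multiples gives $U(y)=\|\Delta U\|_{L_2}^2>0$. Thus $\omega:=\{U>0\}$ is an open subset of $\Omega$ containing $y$.

We claim that $U\in H_0^2(\omega)$. Up to a set of zero $H^1$-capacity, every point is a Lebesgue point of $\nabla U$, see \cite[Chapter~6]{AH96}. At such a point $x$, the mean value of
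$$
z\longmapsto|U(z)-U(x)-\nabla U(x)\cdot(z-x)|
$$
over $\BB_r(x)$ is $o(r)$ as $r\to 0$. If $x\notin\omega$, then $U\ge 0=U(x)$, and this forces $\nabla U(x)=0$. So (S2) holds and the claim follows.

Variations in $C_0^\infty(\omega)$ are admissible with both signs. By density,
$$
\int_\omega\Delta U\,\Delta\phi\,\mathrm{d}x=\phi(y)\ , \qquad \phi\in H_0^2(\omega)\ .
$$
If $\omega'$ were a component of $\omega$ not containing $y$, the choice $\phi=U\mathbf{1}_{\omega'}$ would give $U=0$ in $\omega'$. Hence $\omega$ is connected, and $U$ is its Green function with pole $y$. Since $U\ge 0$, Theorem~\ref{th1} applies to $\omega$.
\end{proof}

In the plane this means that the lifted region can surround neither a hole of the plate nor an island of contact with the floor.

\subsection{Spherical Shells in High Dimensions}\label{sub43}

The last result follows from Boggio's formula by a routine perturbation argument. It marks the limits of Theorem~\ref{th1}.

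\begin{proposition}\label{shell}
Let $d\ge 5$ and $y\in\BB_1\setminus\{0\}$. For $\varepsilon>0$ small enough, the Green function $G_\varepsilon$ of $\Omega_\varepsilon:=\BB_1\setminus\bar{\BB}_\varepsilon$ with pole $y$ is positive in $\Omega_\varepsilon\setminus\{y\}$.
\end{proposition}

\begin{proof}
Let $g$ be the Green function of $\BB_1$ with pole $y$. By Boggio's formula, $g(x)\ge c(1-|x|)^2$ in $\BB_1$ for some $c>0$. The difference $v_\varepsilon:=g-G_\varepsilon$ belongs to $H_0^2(\BB_1)$, equals $g$ in $\BB_\varepsilon$, and is biharmonic in $\Omega_\varepsilon$. It thus minimizes $\|\Delta\cdot\|_{L_2}$ among the functions with the first two properties. Comparison with $g$ cut off at scale $\varepsilon$ gives $\|\Delta v_\varepsilon\|_{L_2}\le C\varepsilon^{(d-4)/2}$. By elliptic estimates, $v_\varepsilon\to 0$ in $C^2(\bar{\BB}_1\setminus\BB_{1/2})$. As $v_\varepsilon$ and $\nabla v_\varepsilon$ vanish on $\partial\BB_1$, we get $G_\varepsilon>0$ for $1/2\le|x|<1$ and $\varepsilon$ small.

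The functions $V_\varepsilon(x):=v_\varepsilon(\varepsilon x)$ are bounded in the homogeneous space $\dot H^2(\RR^d)$, hence in $L_{2d/(d-4)}(\RR^d)$. Interior estimates yield $|V_\varepsilon(x)|\le C|x|^{(4-d)/2}$ for $2\le|x|\le 1/(2\varepsilon)$. So there is $R\ge 2$, independent of $\varepsilon$, such that $G_\varepsilon>0$ for $R\varepsilon\le|x|\le 1/2$.

Finally, any weak limit of $(V_\varepsilon)$ in $\dot H^2(\RR^d)$ equals $g(0)$ in $\BB_1$ and is biharmonic outside $\bar{\BB}_1$. These properties determine it, and for $|x|\ge 1$ it is given by $g(0)W(|x|)$ with
$$
W(r):=\frac{(d-2)r^{4-d}-(d-4)r^{2-d}}{2}\ .
$$
By elliptic estimates, $G_\varepsilon(\varepsilon x)\to g(0)(1-W(|x|))$ in $C^2(\bar{\BB}_R\setminus\BB_1)$. All these functions vanish with their gradients on $\partial\BB_1$, while $W<1$ in $(1,\infty)$ and $W''(1)=-(d-2)(d-4)<0$. Hence $G_\varepsilon>0$ also for $\varepsilon<|x|\le R\varepsilon$ when $\varepsilon$ is small.
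\end{proof}

\begin{thebibliography}{99}

\bibitem{AH96} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, Berlin, 1996.

\bibitem{Bo05} T.~Boggio, \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo \textbf{20} (1905), 97--135.

\bibitem{Ca77} L.~A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. \textbf{139} (1977), 155--184.

\bibitem{Ca98} L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CF79} L.~A. Caffarelli and A.~Friedman, \emph{The obstacle problem for the biharmonic operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 151--184.

\bibitem{CD80} C.~V. Coffman and R.~J. Duffin, \emph{On the structure of biharmonic functions satisfying the clamped plate conditions on a right angle}, Adv. in Appl. Math. \textbf{1} (1980), 373--389.

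\bibitem{DS05} A.~Dall'Acqua and G.~Sweers, \emph{The clamped-plate equation for the lima\c{c}on}, Ann. Mat. Pura Appl. (4) \textbf{184} (2005), 361--374.

\bibitem{Du49} R.~J. Duffin, \emph{On a question of Hadamard concerning super-biharmonic functions}, J. Math. Physics \textbf{27} (1949), 253--258.

\bibitem{ES22} S.~Eichmann and R.~M. Sch\"atzle, \emph{Positivity for the clamped plate equation under high tension}, Ann. Mat. Pura Appl. (4) \textbf{201} (2022), arXiv:2106.09341.

\bibitem{EP96} M.~Engli\v{s} and J.~Peetre, \emph{A Green's function for the annulus}, Ann. Mat. Pura Appl. (4) \textbf{171} (1996), 313--377.

\bibitem{FWX15} M.~Fazly, J.~Wei, and X.~Xu, \emph{A pointwise inequality for the fourth-order Lane--Emden equation}, Anal. PDE \textbf{8} (2015), 1541--1563.

\bibitem{Fr66} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

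\bibitem{Fr82} A.~Friedman, \emph{Variational principles and free-boundary problems}, Wiley, New York, 1982.

\bibitem{Ga51} P.~R. Garabedian, \emph{A partial differential equation arising in conformal mapping}, Pacific J. Math. \textbf{1} (1951), 485--524.

\bibitem{GGS10} F.~Gazzola, H.-Ch. Grunau, and G.~Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Math. 1991, Springer, Berlin, 2010.

\bibitem{GR10} H.-Ch. Grunau and F.~Robert, \emph{Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 865--898.

\bibitem{GS96} H.-Ch. Grunau and G.~Sweers, \emph{Positivity for perturbations of polyharmonic operators with Dirichlet boundary conditions in two dimensions}, Math. Nachr. \textbf{179} (1996), 89--102.

\bibitem{HJS02} H.~Hedenmalm, S.~Jakobsson, and S.~Shimorin, \emph{A biharmonic maximum principle for hyperbolic surfaces}, J. Reine Angew. Math. \textbf{550} (2002), 25--75.

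\bibitem{HS02} H.~Hedenmalm and S.~Shimorin, \emph{Hele-Shaw flow on hyperbolic surfaces}, J. Math. Pures Appl. (9) \textbf{81} (2002), 187--222.

\bibitem{KN77} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{LW15} Ph. Lauren\c{c}ot and Ch. Walker, \emph{Sign-preserving property for some fourth-order elliptic operators in one dimension or in radial symmetry}, J. Anal. Math. \textbf{127} (2015), 69--89. Numbering refers to the arXiv version of March 2013.

\bibitem{Mo85} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{NS77} M.~Nakai and L.~Sario, \emph{Green's function of the clamped punctured disk}, J. Austral. Math. Soc. Ser. B \textbf{20} (1977), 175--181.

\bibitem{NNP18} Q.~A. Ng\^o, V.~H. Nguyen, and Q.~H. Phan, \emph{A pointwise inequality for a biharmonic equation with negative exponent and related problems}, Nonlinearity \textbf{31} (2018), 5484--5499.

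\end{thebibliography}

\end{document}
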